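# Canonical Trees and Sums of Unit Fractions: The Width and a Joint Local Limit Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniformly random canonical $t$-ary tree of size $n$, or equivalently a random partition of $1$ into powers of $t$. We prove a joint local limit theorem for its height, number of distinct depths of leaves, path length, width and number of leaves on the last level, with the optimal error in total variation. We determine the distribution and the expectation of the width up to $O(\log n/n)$. The variance of the width is bounded, its expectation has oscillations of exact order $\log\log n$ governed by base-$t$ digits, and its limit laws are described by a continuous function on the $t$-adic integers.

## 1. Introduction

Fix an integer $t\ge2$. The following three classes are in bijection, see [6].

1. Representations $1=t^{-x_1}+\dots+t^{-x_\tau}$ with integers $0\le x_1\le\dots\le x_\tau$.
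2. Canonical compact prefix-free codes over $t$ letters. The $x_i$ are the lengths of the code words.
3. *Canonical trees*: rooted plane trees in which each vertex has $0$ or $t$ children and, on each level, the leaves lie to the left of the internal vertices. The $x_i$ are the depths of the leaves.

We work with trees, and *size* means the number of internal vertices. The number of trees of size $n$ is asymptotically proportional to $q^{-n}$ for a constant $q=q(t)$, see [5, 6, 7]. Put
$$\theta=q^{1/(t-1)},\qquad \mu_w=\frac1{\log(1/\theta)}=\frac{t-1}{\log(1/q)}.$$

Heuberger, Krenn and Wagner [8] analysed five parameters of a uniformly random tree of size $n$, one at a time. They obtained local limit theorems for the height $h$ and for the number $d$ of distinct depths of leaves, a central limit theorem for the total path length $\ell$ (the sum of the depths of all vertices), and a discrete limit law for the number $m$ of leaves on the last level. For the *width* $w$, the largest number of leaves on one level, they showed that
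$$\mathbb E(w)=\mu_w\log n+O(\log\log n) \tag{1.1}$$
and that $w$ is concentrated in a window of length $O(\log\log n)$. They left its distribution open. (For $t\ge3$, the value of $\mu_w$ printed in [8] needs a correction, see Remark 5.1.)

Our results are as follows.

1. The *joint distribution* of all five parameters satisfies a local limit theorem. The vector $(h,d,\ell)$ is asymptotically Gaussian, and this vector, $w$ and $m$ are asymptotically independent. The error in total variation is $O(\log n/\sqrt n)$, and this is best possible. See Theorem 2.

2. The *distribution of the width* is given by
$$\mathbb P(w<K)=e^{-n\lambda_K}+O(\log n/n)$$
with an explicit sequence $\lambda_K$. The expectation is obtained with the same error, and the concentration window has bounded length. See Theorem 3.

3. The *error term in (1.1)* cannot be reduced. The limit points of
$$\frac{\mathbb E(w)-\mu_w\log n}{\mu_w\log\log n}$$
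fill an interval $[0,\alpha]$, and for almost all $n$ the quotient is close to a constant $\beta$ with $0<\beta<\alpha$. See Theorem 4.

4. All *subsequential limit laws of the width* are determined in Theorem 5. One of them is a point mass, and none is a discretised Gumbel law.

This behaviour differs from that of the usual extremal parameters. For compositions with nearly free large parts, Bender, Canfield and Gao [4] show that the mean of the largest part is a logarithm plus a bounded periodic fluctuation. Prodinger and Wagner [9] give a general scheme leading to discretised Gumbel laws. Both rest on tails that are asymptotically geometric. In our case, $\lambda_K/\theta^K$ is an unbounded function of the digits of $K$ (Theorem 1). It is given by a matrix product, like the regular sequences of Allouche and Shallit [1], although our matrices are infinite. Central limit theorems for local statistics of restricted compositions are due to Bender and Canfield [3]; the path length and the width are not statistics of that type.

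We take the enumeration of forests, the transfer matrix and its eigenvector from [8], and we combine them with the standard regenerative decomposition of a Markov chain [2]. No further numerical computation is needed.

Throughout, $c$, $C$ and all implied constants are positive and depend only on $t$. We write $\mathbb P_n$ and $\mathbb E_n$ for the uniform distribution on trees of size $n$, $[A]$ for the indicator of $A$, and $\mathbb E(X;A)=\mathbb E(X[A])$.

## 2. The Block Decomposition

We first state the results that we import. Let $[\![j]\!]=1+t+\dots+t^{j-1}$ and
$$b(z,u)=\sum_{j\ge1}(-1)^{j-1}\prod_{i=1}^j\frac{z^{[\![i]\!]}u^{t^i}}{1-z^{[\![i]\!]}u^{t^i}}.$$
By [8, Lemmata 2.3 and 2.4], $q$ is the least positive root of $b(z,1)=1$, and $1/2<q\le3/5$. Moreover, there is a $Q<1$ such that the number of canonical forests with $r$ roots and size $n$ is
$$\nu(r)q^{-n}(1+O(Q^n)),\qquad \nu(r)=\Theta(1), \tag{2.1}$$
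uniformly in $r\ge1$. In a forest, the condition on the position of the leaves applies to each whole level. Explicitly,
$$\nu(r)=\frac1{q\,\partial_zb(q,1)}\sum_{j\ge0}(-1)^jq^{r[\![j]\!]}\prod_{i=1}^j\frac{q^{[\![i]\!]}}{1-q^{[\![i]\!]}}.$$
Let $p_r$ be the coefficient of $u^{tr}$ in $b(q,u)$. By [8, Lemma 5.6 and Proposition 5.7], the $p_r$ with $r\ge1$ are positive, have sum $1$ and satisfy
$$p_r=q^r\sum_{s\ge r/t}p_s. \tag{2.2}$$

Deleting the roots of a forest, $i$ of which are internal, leaves a forest with $ti$ roots. Hence (2.1) gives
$$\nu(r)=\sum_{i=1}^rq^i\nu(ti). \tag{2.3}$$
Consequently,
$$A_0(s,r)=\frac{q^r\nu(tr)}{\nu(ts)}[r\le ts]\qquad(r,s\ge1) \tag{2.4}$$
is the transition matrix of a Markov chain $a_1,a_2,\dots$. By (2.2), its stationary distribution is $\pi(s)=p_s\nu(ts)/Z$, where $Z=\sum_sp_s\nu(ts)$. We have $A_0(s,r)=O(q^r)$, and $A_0(s,1)\ge\delta$ for some $\delta>0$. Doeblin's coupling therefore gives
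$$\|\mathbf xA_0^j-\pi\|_1\le2(1-\delta)^j \tag{2.5}$$
for every probability row vector $\mathbf x$. We set $L_i=ta_i-a_{i+1}$.

A tree of positive size is determined by its *level sequence* $(a_1,\dots,a_h)$, where $a_i$ counts the internal vertices of depth $i-1$. The conditions on this sequence are $a_1=1$ and $1\le a_{i+1}\le ta_i$. There are $L_i$ leaves of depth $i<h$ and $ta_h$ leaves of depth $h$, and $\ell/t=\sum_iia_i$.

A *block* is a level sequence with no $1$ after its first entry. Every level sequence factors uniquely into blocks. For a block, let $N,H,D,\Lambda,W^+$ be the size and the values of $h,d,\ell/t,w$ of the corresponding tree, and let $M$ be its last entry. Let $W=\max_{i\le H}L_i$, computed with $a_{H+1}=1$. Then
$$W\le W^+\le W+1,\qquad W\le(t-1)N.$$
If a tree consists of a block followed by a tree of size $n'\ge1$ with parameters $h',d',\ell',w',m'$, then
$$\begin{gathered}h=H+h',\qquad d=D+d',\qquad \ell/t=\Lambda+Hn'+\ell'/t,\\ w=\max(W,w'),\qquad m=m'.\end{gathered} \tag{2.6}$$
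For $d$, we have used that $L_H=tM-1>0$.

Start the chain at $a_1=1$ and stop it just before it returns to $1$. By (2.4), this produces a given block with probability $q^N$. The symbols $\mathbb P$ and $\mathbb E$ will refer to this random block. We have
$$\mathbb P(M=r)=\pi(r)A_0(r,1)/\pi(1)=p_r.$$
For small $c$, we have $\sup_s\sum_{r\ge2}A_0(s,r)e^{cr}<1$, and so $\mathbb E(e^{cN})<\infty$.

Let $b_k=\mathbb P(N=k)$, and let $U_n$ be $q^n$ times the number of trees of size $n$. Then $U_n$ is the probability that some initial segment of a sequence of independent blocks has total size $n$. Conditionally on this event, the segment is a uniformly random tree. In particular, $U_0=1$ and, for $n\ge1$,
$$U_n=\sum_{k=1}^nb_kU_{n-k}=\nu(1)+O(Q^n),\qquad 0<U_n\le1. \tag{2.7}$$

Put $\mu_h=\mathbb EH/\mathbb EN$, $\mu_d=\mathbb ED/\mathbb EN$, $\tilde H=H-\mu_hN$, $\tilde D=D-\mu_dN$, and
$$V(x,y)=\frac{\mathbb E\bigl((x\tilde H+y\tilde D)^2\bigr)}{\mathbb EN}=\sigma_h^2x^2+2\sigma_{hd}xy+\sigma_d^2y^2. \tag{2.8}$$
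Consider the three pairs of blocks
$$\begin{gathered}(1,2,3,2,3),\ (1,2,3,3,2);\qquad(1,2,3,2,2t),\ (1,2,3,2t,2);\\(1,2,3,2,2),\ (1,2,3,4).\end{gathered} \tag{2.9}$$
The blocks in each pair have equal size. The three differences of the vectors $(H,D,\Lambda-NH)$ have the form $(0,0,1)$, $(0,-1,*)$ and $(1,*,*)$, so they generate $\mathbb Z^3$. The last two pairs also show that $V$ is positive definite.

We will meet several perturbations of (2.7) of the form
$$u_j=f_j+\sum_{k\ge1}c_k(j)u_{j-k}\quad(1\le j\le n),\qquad u_j=0\quad(j\le0), \tag{2.10}$$
with complex coefficients. They are handled by the next two lemmata.

**Lemma 2.1.** *Suppose that $|f_j|\le b_j$ and $|c_k(j)|\le b_k$ for all $j,k$. If $0\le\eta\le1$ and $\sum_k|c_k(j)|\le1-\eta$ for $L$ consecutive values of $j$ in $[1,n]$, then $u_n=O(e^{-c\eta L})$.*

*Proof.* By induction, $|u_j|\le U_j\le1$. Let the $L$ values be $a<j\le a+L$, and choose $c$ with $\mathbb E(e^{2cN})\le2$. For these $j$, convexity gives
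$$\sum_k|c_k(j)|e^{c\eta k}\le1-\eta+\mathbb E(e^{c\eta N}-1)\le1.$$
The numbers $\tilde u_j=|u_j|e^{c\eta(j-a)}$ are at most $1$ for $j\le a$, and they satisfy $\tilde u_j\le b_je^{cj}+\max_{i<j}\tilde u_i$ for $a<j\le a+L$. Hence $\tilde u_j\le3$ for $j\le a+L$. Iterating (2.10) until the index is at most $a+L$, and using $U_j\le1$, we obtain
$$|u_n|\le\mathbb P(N>a+L)+\sum_{k\ge0}\mathbb P(N>k)\,|u_{a+L-k}|=O(e^{-c\eta L}).\qquad\square$$

**Lemma 2.2.** *If*
$$\eta=\sum_{j=1}^n\Bigl|\sum_kc_k(j)-1\Bigr|+\sum_kk\max_{1\le j\le n}|c_k(j)-b_k|$$
*is smaller than a suitable constant, then*
$$u_n=\sum_{j=1}^nU_{n-j}f_j+O\Bigl(\eta\sum_{j=1}^n|f_j|\Bigr).$$

*Proof.* Put $g_j=\sum_k(c_k(j)-b_k)u_{j-k}$. Then $u_j=\sum_{i=1}^jU_{j-i}(f_i+g_i)$. The differences $U_j-U_{j-1}$ are absolutely summable by (2.7), so
$$S:=\sum_{j=1}^n|u_j-u_{j-1}|\le C\sum_{j=1}^n(|f_j|+|g_j|).$$
On the other hand,
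$$g_j=\Bigl(\sum_kc_k(j)-1\Bigr)u_j+\sum_k(c_k(j)-b_k)(u_{j-k}-u_j).$$
Since $|u_j|\le S$ and $\sum_j|u_j-u_{j-k}|\le kS$, we have $\sum|g_j|\le\eta S$. For $C\eta\le1/2$, it follows that $\sum|g_j|\le2C\eta\sum|f_j|$. $\square$

## 3. The Frequency of Wide Levels

For $K\ge0$, define
$$\lambda_K=\frac{\mu_h}{Zq^K}\sum_{r\ge1}\nu(tr)p_{K+r},\qquad G(K)=\frac{\lambda_K}{\mu_h\theta^K}. \tag{3.1}$$
We will see that $\lambda_K=\mu_h\mathbb P_\pi(L_1\ge K)$, where $\mathbb P_\pi$ refers to the stationary chain. Thus $\lambda_K$ is the frequency, per internal vertex, of levels with at least $K$ leaves.

Let $\mathbb Z_t=\varprojlim\mathbb Z/t^j\mathbb Z$, and let $v(\xi)=\sup\{j:t^j\mid\xi\}$ for $\xi\in\mathbb Z_t$. A *digit* is an element of $\{0,\dots,t-1\}$. Put $\gamma=\log_t(1/q)<1$.

**Theorem 1.**

1. *We have $\lambda_{K+1}\le\lambda_K$ and $\lambda_{K+t}\le q\lambda_K$. Furthermore, $G(0)=1$, $G(tK)=G(K)$, and*
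$$G(K)\le G(tK+k)\le G(K)/q$$
*for every digit $k$. In particular, $1\le G(K)\le2K^\gamma$ for $K\ge1$.*
2. *The quotient $\varrho(K)=\lambda_K/\lambda_{K-1}$ extends to a continuous function on $\mathbb Z_t$. It satisfies $\varrho(0)=0$ and $\varrho(\xi)=\Theta(1/(1+v(\xi)))$ for $\xi\ne0$.*
3. *Let $\alpha=\limsup_{K\to\infty}\log G(K)/\log K$. Along a set of density one, $\log G(K)/\log K$ tends to a constant $\beta$, and $0<\beta<\alpha\le\gamma$.*

The idea is that $t$ leaves on one level can be exchanged for one leaf on the level above, just as in a carry in base $t$. This expresses $G(K)$ as a product of matrices indexed by the digits of $K$. We then study that product by log-concavity and coupling.

For $k\ge0$, let
$$A_k(s,r)=\theta^{-k}A_0(s,r)[ts-r\ge k],\qquad \mathbf x_k=\pi A_k.$$
By (2.2),
$$\mathbf x_K(r)=\frac{q^r\nu(tr)}{Z\theta^K}\sum_{s\ge(K+r)/t}p_s=\frac{\nu(tr)p_{K+r}}{Z\theta^{tK}}. \tag{3.2}$$
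Hence $G(K)=\|\mathbf x_K\|_1=\theta^{-K}\mathbb P_\pi(L_1\ge K)$.

**Lemma 3.1.** *For $j,k\ge0$, we have $A_jA_{k+t}=A_{j+1}A_k$. Consequently, for all $K,k\ge0$,*
$$\mathbf x_KA_k=\mathbf x_{tK+k},\qquad A_0^{J-1}A_K=A_{k_{J-1}}\cdots A_{k_0}, \tag{3.3}$$
*where $K=\sum_{j<J}k_jt^j$ is a digit expansion with $J\ge1$.*

*Proof.* The entry $(s,r)$ of $A_jA_{k+t}$ is
$$\theta^{-j-k-t}\frac{q^r\nu(tr)}{\nu(ts)}\sum_{(r+k)/t+1\le i\le ts-j}q^i.$$
Shifting $i$ by one and using $q\theta^{-t}=\theta^{-1}$ gives the same entry of $A_{j+1}A_k$. Iteration yields $A_KA_k=A_0A_{tK+k}$, which implies both identities in (3.3). $\square$

**Lemma 3.2.** *If $k$ is a digit, then all row sums of $A_k$ lie in $[1,1/q]$.*

*Proof.* By (2.3), the sum of row $s$ is $\theta^{-k}\nu(ts-k)/\nu(ts)$. This is at most $\theta^{-k}\le1/q$.

For the lower bound, we show that $\nu$ is log-concave. Put $g_0(s)=1$ and $g_{j+1}(s)=\sum_{r\le ts}q^rg_j(r)$. Log-concavity of positive sequences is preserved by multiplication with $q^r$, by taking partial sums and by restriction to multiples of $t$. So every $g_j$ is log-concave. By (2.5),
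$$g_j(s)=\nu(ts)\sum_r\frac{A_0^j(s,r)}{\nu(tr)}\longrightarrow\frac{\nu(ts)}Z.$$
Thus $s\mapsto\nu(ts)$ is log-concave, and by (2.3) so is $\nu$.

The log-concave sequence $g(r)=\theta^r\nu(r)$ satisfies $g(1)=g(t)$, because $\nu(1)=q\nu(t)$. It is therefore at least $g(t)$ on $[1,t]$ and non-increasing from $t$ onwards. Hence the row sum $g(ts-k)/g(ts)$ is at least $1$. $\square$

**Lemma 3.3.** *For any digits $k_0,k_1,\dots$, the column vectors $\chi_j=A_{k_{j-1}}\cdots A_{k_0}\mathbf 1$ satisfy $\|\chi_j\|_\infty\le C\chi_j(2)$.*

*Proof.* Put $g_j(s)=\nu(ts)\chi_j(s)$. Then
$$g_{j+1}(s)=\theta^{-k_j}\sum_{r\le ts-k_j}q^rg_j(r),$$
so each $g_j$ is bounded and non-decreasing. Let $\rho_j=\sup_sg_j(s)/g_j(2)$. As $2t-k_j\ge3$,
$$\rho_{j+1}\le1+\frac{\sum_{r\ge4}q^rg_j(r)}{q^2g_j(2)+q^3g_j(3)}\le1+\frac{q^2}{1-q^2}\rho_j\le1+\frac9{16}\rho_j.$$
Thus $\rho_j=O(1)$, and the claim follows from $\nu=\Theta(1)$. $\square$

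**Lemma 3.4.** *For $K\ge1$, we have*
$$\sum_{r\ge2}\mathbf x_{K-1}(r)=\Theta(G(K)),\qquad G(K-1)=\Theta\bigl((1+v(K))G(K)\bigr).$$

*Proof.* By (3.2),
$$\mathbf x_{K-1}(r+1)=\theta^t\frac{\nu(tr+t)}{\nu(tr)}\mathbf x_K(r), \tag{3.4}$$
which gives the first estimate. It remains to estimate $\mathbf x_{K-1}(1)$.

If $t\nmid K$, then the last digit $k$ of $K-1$ is at most $t-2$. The first two columns of $A_k$ are then positive and proportional, so $\mathbf x_{K-1}(1)=O(\mathbf x_{K-1}(2))=O(G(K))$.

For every $K\ge1$, we have $\mathbf x_{tK-1}=\mathbf x_{K-1}A_{t-1}$ and $A_{t-1}(s,1)=\nu(t)/\nu(ts)$. Hence
$$\mathbf x_{tK-1}(1)-\mathbf x_{K-1}(1)=\sum_{s\ge2}\frac{\nu(t)}{\nu(ts)}\mathbf x_{K-1}(s)=\Theta(G(K)).$$
We apply this once for each factor $t$ of $K$, using $G(tK)=\|\mathbf x_KA_0\|_1=G(K)$. $\square$

**Lemma 3.5.** *The probability vectors $\mathbf y_K=\mathbf x_K/G(K)$ extend to a continuous map $\mathbb Z_t\to\ell^1$.*

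*Proof.* Let $\xi=\sum_jk_jt^j\in\mathbb Z_t$. We have to show that the diameter of $\{\mathbf y_K:K\equiv\xi\bmod t^J\}$ tends to zero as $J\to\infty$.

Suppose first that $k_j\le t-2$ for infinitely many $j$. With $\chi_j$ as in Lemma 3.3, the matrices
$$B_j(s,r)=A_{k_j}(s,r)\chi_j(r)/\chi_{j+1}(s)$$
are stochastic. For $K=t^JK'+\sum_{j<J}k_jt^j$, equation (3.3) gives $\mathbf y_K=\mathbf y'B_{J-1}\cdots B_0$, where $\mathbf y'$ is the probability vector proportional to $\mathbf x_{K'}(s)\chi_J(s)$. If $k_j\le t-2$, then $A_{k_j}(s,2)\ge c$ for all $s$. Also $\chi_{j+1}(s)\le C\chi_j(2)/q$ by Lemmata 3.2 and 3.3. The second column of $B_j$ is then bounded below, so $B_j$ contracts the distance between probability vectors by a fixed factor less than $1$. This proves the claim for such $\xi$.

The remaining $\xi$ are the negative integers. By Lemma 3.4,
$$1-\mathbf y_{K-1}(1)=O\bigl(1/(1+v(K))\bigr),$$
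which settles $\xi=-1$. Every other negative integer arises from $-1$ by finitely many maps $\xi\mapsto t\xi+k$ with digits $k$. These preserve the claim, since $\mathbf y_{tK+k}=\mathbf y_KA_k/\|\mathbf y_KA_k\|_1$ is a Lipschitz function of $\mathbf y_K$ by Lemma 3.2. $\square$

*Proof of Theorem 1.* By (2.2), $p_{s+1}\le qp_s$. The two inequalities for $\lambda_K$ now follow from the middle expression in (3.2). The rest of (1) follows from (3.3) and Lemma 3.2.

By (3.4),
$$\varrho(K)=\theta^{1-t}\sum_{r\ge1}\frac{\nu(tr)}{\nu(tr+t)}\mathbf y_{K-1}(r+1).$$
So (2) follows from Lemmata 3.4 and 3.5.

For (3), put $\phi(tK+k)=\log\|\mathbf y_KA_k\|_1$ for digits $k$. This function is non-negative and extends continuously to $\mathbb Z_t$. The row sums of $A_1$ are at least $1$ and tend to $1/\theta>1$, so $\phi(1)>0$. For $K<t^J$, we have
$$\log G(K)=\sum_{j<J}\phi(\lfloor K/t^j\rfloor).$$
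Let $K$ be uniform in $[0,t^J)$, so that its digits are independent. We can approximate $\phi$ uniformly by functions of finitely many digits, for which distant summands are independent. Chebyshev's inequality then shows that $J^{-1}\log_tG(K)$ converges in probability to
$$\beta=\frac1{\log t}\int_{\mathbb Z_t}\phi(\xi)\,d\xi>0,$$
where $d\xi$ is the Haar probability measure. This gives convergence along a set of density one.

The bound $\alpha\le\gamma$ follows from (1), so it remains to prove $\beta<\alpha$. Every vector $\chi$ of Lemma 3.3 satisfies $\|\chi\|_\infty=O(\pi\chi)$. By (2.5),
$$\mathbf x_KA_0^R\chi=G(K)\,(\pi\chi)\bigl(1+O((1-\delta)^R)\bigr).$$
We can therefore fix $R$ such that deleting one of $R$ consecutive zeros from any digit expansion changes $\log_tG$ by at most $\beta/2$. Put $c=t^{-R}/(2R)$. Almost all $K<t^J$ have $\log_tG(K)=\beta J+o(J)$ and contain $j=\lfloor cJ\rfloor$ disjoint strings of $R$ zeros. Shortening each string gives a number $K'<t^{J-j}$ with $\log_tG(K')\ge\beta(J-j/2)-o(J)$. Hence
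$$\alpha\ge\beta\,\frac{1-c/2}{1-c}>\beta.\qquad\square$$

To pass from levels to blocks, we need to know that wide levels do not occur in clusters.

**Lemma 3.6.** *For $K\ge1$, we have*
$$\mathbb P(W\ge K)=\lambda_K\,\mathbb EN+O(K\lambda_K^2)=\Theta(\lambda_K), \tag{3.5}$$
$$\mathbb E(H;W\ge K)=O(\sqrt K\lambda_K). \tag{3.6}$$
*If $\varepsilon\ge0$ is sufficiently small and $\varepsilon K\le1$, then*
$$\mathbb E(N^je^{\varepsilon N};W\ge K)=O(K^j\lambda_K)\qquad(j=1,2). \tag{3.7}$$

*Proof.* Let $K$ have $J$ digits. By (3.3) and Lemma 3.2, for every initial state $s$,
$$\mathbb P(L_J\ge K\mid a_1=s)\le q^{-J}\theta^K\le2K^\gamma\theta^K. \tag{3.8}$$

Let $X$ count the $i\le H$ with $L_i\ge K$. The cycle formula for the chain started at $1$ states that
$$\mathbb E\sum_{i\le H}F(a_i,a_{i+1},\dots)=\mathbb EH\cdot\mathbb E_\pi F$$
for non-negative $F$, see [2]. It gives $\mathbb EX=\lambda_K\mathbb EN$ and
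$$\mathbb E\binom X2=\mathbb EH\sum_{j\ge1}\mathbb P_\pi(L_1\ge K,\ L_{j+1}\ge K,\ a_2,\dots,a_{j+1}\ne1).$$

For $j>J$, the Markov property and (3.8) bound the summand by $O(\lambda_K(1-\delta)^{j-J}K^\gamma\theta^K)$. For $j\le J$, it is at most
$$\theta^{2K}\|\mathbf x_KA_0^{j-1}A_K\|_1=\theta^{2K}G(t^jK+K).$$
Removing the last $J$ digits of $t^jK+K$ leaves $I$ or $I+1$, where $I=\lfloor t^{j-J}K\rfloor$. By Theorem 1(1), $G(I+1)\le G(I)/\theta$ and $G(I)\le G(K)$. Thus $G(t^jK+K)=O(K^\gamma G(K))$. Since $\gamma<1$ and $\theta^K=O(\lambda_K)$, we conclude that
$$\mathbb E\binom X2=O(JK^\gamma\theta^K\lambda_K)=O(K\lambda_K^2).$$
Now (3.5) follows from $X-\binom X2\le[X\ge1]\le X$ and $\mathbb P(W\ge K)>0$.

In a block we have $L_i<t^i$, so $L_i\ge K$ forces $i\ge J$. Apply (3.8) to the $J$ steps ending with step $i$. If $H=k$, then at least $k-1-J$ other steps avoid the state $1$. Hence
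$$\mathbb P(H=k,\ W\ge K)\le2kK^\gamma\theta^K(1-\delta)^{k-1-J}.$$
Using this for $k>\sqrt K$ and (3.5) for the other $k$ proves (3.6).

Finally, for large $C$, the blocks with $N>CK$ contribute $O(\theta^K)$ to (3.7), because $N$ has an exponential moment. The other blocks are covered by (3.5). $\square$

## 4. The Joint Distribution

Put $Y=(h,d,\ell/t)$. For $\mathbf k\in\mathbb Z^3$, write
$$\bar{\mathbf k}=\Bigl(\frac{k_1-\mu_hn}{\sqrt n},\ \frac{k_2-\mu_dn}{\sqrt n},\ \frac{k_3-\mu_hn^2/2}{n^{3/2}}\Bigr).$$
Let $\varphi$ be the density of the centred normal distribution with covariance matrix
$$\Sigma=\begin{pmatrix}\sigma_h^2&\sigma_{hd}&\sigma_h^2/2\\ \sigma_{hd}&\sigma_d^2&\sigma_{hd}/2\\ \sigma_h^2/2&\sigma_{hd}/2&\sigma_h^2/3\end{pmatrix}.$$
This matrix is positive definite, since
$$\zeta^T\Sigma\zeta=\int_0^1V(\zeta_1+s\zeta_3,\zeta_2)\,ds. \tag{4.1}$$

**Theorem 2.** *For $\mathbf k\in\mathbb Z^3$, $K\ge0$ and $r\ge1$, we have*
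$$\mathbb P_n(Y=\mathbf k,\ w=K,\ m=tr)=\frac{\varphi(\bar{\mathbf k})}{n^{5/2}}\bigl(e^{-n\lambda_{K+1}}-e^{-n\lambda_K}\bigr)p_r+R_n(\mathbf k,K,r)$$
*with*
$$\sup_{\mathbf k,K,r}|R_n|=O\Bigl(\frac{\log n}{n^3}\Bigr),\qquad\sum_{\mathbf k,K,r}|R_n|=O\Bigl(\frac{\log n}{\sqrt n}\Bigr).$$
*The second bound is attained, up to a constant factor, for infinitely many $n$. For the distribution of $(Y,m)$ alone, with main term $n^{-5/2}\varphi(\bar{\mathbf k})p_r$, both bounds hold without the factor $\log n$.*

**Remark 4.1.** Comparison with the central limit theorems of [8] shows that $\mu_h,\mu_d,\sigma_h^2,\sigma_d^2$ are the constants tabulated there. It also shows that the constant in the asymptotic variance $\sigma_{\mathit{tpl}}^2n^3$ of the path length, given by a long expression in [8, Lemma 7.4], is
$$\sigma_{\mathit{tpl}}^2=\frac{t^2}3\sigma_h^2.$$

The proof uses Fourier inversion. Because of the path length, the characteristic function satisfies a renewal equation with varying coefficients. We apply Lemma 2.2 in a central region and Lemma 2.1 in the outer region. First, we restrict the range of the width.

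**Lemma 4.2.** *For $K\ge1$, we have*
$$\mathbb P_n(w\ge K)=O(n\lambda_{K-1}),\qquad \mathbb P_n(w<K)=O(e^{-cn\lambda_K}).$$

*Proof.* A tree of size $n$ has at most $n$ blocks, so $\mathbb P_n(w\ge K)\le n\mathbb P(W\ge K-1)/U_n$. The numbers $u_j=U_j\mathbb P_j(w<K)$ satisfy (2.10) with $f_j=\mathbb P(N=j,W^+<K)$ and $c_k(j)=\mathbb P(N=k,W<K)$. So Lemma 2.1 applies with $\eta=\mathbb P(W\ge K)$ and $L=n$. Both claims now follow from (3.5). $\square$

From now on, $n$ is large. Let $K_-$ be the least $K$ with $n\lambda_K\le\log^3n$, and let $K_+=\lceil6\mu_w\log n\rceil$. Theorem 1 gives
$$n\lambda_{K_-}\ge\log^2n,\qquad n^{-7}\le\lambda_{K_+}\le\lambda_{K_+-1}\le n^{-5}. \tag{4.2}$$
The inequality $\lambda_{K+t}\le q\lambda_K$ implies
$$\sum_{K\ge0}(n\lambda_K)^je^{-n\lambda_K}=O(1)\qquad(j=1,2). \tag{4.3}$$

Let $K_-\le K\le K_+$, $\lambda=\lambda_K$ and $r\ge1$. For $\zeta\in\mathbb C^3$, with $|\cdot|$ denoting the maximum norm, put
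$$\Phi(\zeta)=\mathbb E_n\bigl(e^{i\zeta\cdot\bar Y};\ w<K,\ m=tr\bigr),\qquad(x,y,z)=\Bigl(\frac{\zeta_1}{\sqrt n},\frac{\zeta_2}{\sqrt n},\frac{\zeta_3}{n^{3/2}}\Bigr).$$
By (2.6), the numbers
$$u_j=U_j\,\mathbb E_j\bigl(e^{i(xh+yd+z\ell/t)};\ w<K,\ m=tr\bigr)$$
satisfy (2.10) with
$$\begin{aligned}f_j&=\mathbb E(e^{i\Omega_j};\ N=j,\ M=r,\ W^+<K),\\ c_k(j)&=\mathbb E(e^{i\Omega_j};\ N=k\le n,\ W<K),\end{aligned} \tag{4.4}$$
where $\Omega_j=(x+jz)H+yD+z(\Lambda-NH)$.

**Lemma 4.3.** *Let $|\operatorname{Re}\zeta|\le\log n$, $|\operatorname{Im}\zeta|\le1$ and $\varepsilon=|\zeta|/\sqrt n$. Then*
$$\Phi(\zeta)=e^{-\zeta^T\Sigma\zeta/2-n\lambda}\bigl(p_r+O(\omega_r\mathcal E)\bigr),\qquad\mathcal E=\varepsilon+n\varepsilon^3+K\lambda(1+n\varepsilon+n\lambda).$$
*Here $\omega_r\ge0$ depends only on $r$ and $K$, and $\sum_r\omega_r=O(1)$.*

*Proof.* Note that $\mathcal E=o(1)$ and $|x|,|y|,n|z|\le\varepsilon$. Put
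$$\psi(s)=i\mu_h(x+sz)+i\mu_dy-\tfrac12V(x+sz,y)-\lambda$$
and $\tilde u_j=u_j\exp(-\int_0^j\psi(s)\,ds)$. By (4.1),
$$\Phi(\zeta)=e^{-\zeta^T\Sigma\zeta/2-n\lambda}\,\tilde u_n/U_n.$$
The $\tilde u_j$ satisfy (2.10) with coefficients $\tilde f_j$ and $\tilde c_k(j)$, obtained from (4.4) on replacing $i\Omega_j$ by
$$\Xi_j=i\Omega_j-\int_{j-N}^j\psi(s)\,ds.$$

For $N\le n$ and $1\le j\le n$, we have
$$\Xi_j=i\bigl((x+jz)\tilde H+y\tilde D\bigr)+\tfrac12NV(x+jz,y)+\lambda N+O(\varepsilon N^2/n).$$
In particular, $\Xi_j=O((\varepsilon+\lambda)N)$. We expand $e^{\Xi_j}$ to second order, which is justified by the exponential moment of $N$. The variables $\tilde H$ and $\tilde D$ are centred, and the terms quadratic in $(x+jz,y)$ cancel by (2.8). The truncation at $N\le n$ costs $O(e^{-cn})$, which is $O(\lambda^2)$ by (4.2). We get
$$\mathbb E(e^{\Xi_j};N\le n)=1+\lambda\,\mathbb EN+O\bigl(\varepsilon/n+\varepsilon^3+(\varepsilon+\lambda)\lambda\bigr). \tag{4.5}$$
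By (3.5) and (3.7),
$$\mathbb E(e^{\Xi_j};N\le n,\ W\ge K)=\lambda\,\mathbb EN+O\bigl((\varepsilon+\lambda)K\lambda\bigr). \tag{4.6}$$
Subtraction gives $\sum_j|\sum_k\tilde c_k(j)-1|=O(\mathcal E)$. Moreover, $\sum_kk\max_j|\tilde c_k(j)-b_k|$ is at most
$$\mathbb E\bigl(N\max_j|e^{\Xi_j}-1|;N\le n\bigr)+\mathbb E(N;W\ge K)+\mathbb E(N;N>n)=O(\varepsilon+K\lambda).$$
So Lemma 2.2 applies with $\eta=O(\mathcal E)$.

Take $\omega_r=\mathbb E(e^{cN};M=r)+\mathbb P(M=r\mid W^+\ge K)$ with a small $c$. Then $\sum_j|\tilde f_j|\le\omega_r$. We have $U_{n-j}/U_n=1+O(Q^{n-j})$, $\mathbb P(M=r)=p_r$ and $\mathbb P(W^+\ge K)=O(\lambda_{K-1})=O(K\lambda)$. Therefore
$$\sum_{j=1}^n\frac{U_{n-j}}{U_n}\tilde f_j=p_r+O\bigl(\omega_r(\varepsilon+K\lambda)\bigr),$$
and the lemma follows. $\square$

**Lemma 4.4.** *If $(x,y,z)\in[-\pi,\pi]^3$ and $|\zeta|\ge\log n$, then $\Phi(\zeta)=O(e^{-c\log^2n})$.*

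*Proof.* Write $\langle s\rangle$ for the distance from $s$ to $2\pi\mathbb Z$. The blocks in (2.9) have $W<K$, as $K_-\to\infty$. If the values of $\Omega_j$ on a pair of size $k$ differ by $s$, then
$$|c_k(j)|\le b_k-q^k(2-|1+e^{is}|)\le b_k-c\langle s\rangle^2.$$
The numbers $x+jz$, $y$ and $z$ are fixed integer combinations of the three differences. Hence
$$\sum_k|c_k(j)|\le1-c\bigl(\langle x+jz\rangle^2+y^2+z^2\bigr).$$
By Lemma 2.1, it suffices to find an interval of indices on which the last bracket, multiplied by the length of the interval, is at least $c\log^2n$.

If $\max(|y|,|z|)\ge\log n/\sqrt n$, we take all indices.

If $20/n\le|z|<\log n/\sqrt n$, then $x+jz$ traverses an interval of length at least $19$ in steps of length $|z|$. So $\langle x+jz\rangle\ge\pi/2$ for at least $\sqrt n/\log n$ consecutive indices.

In the remaining case, $|z|<20/n$ and $\max(|x|,n|z|)\ge\log n/\sqrt n$. On $0\le s\le n/20$, we have $|x+sz|\le\pi+1$ and thus $\langle x+sz\rangle\ge|x+sz|/2$. The maximum of $|x+sz|$ on this interval is attained at an endpoint and is at least $\max(|x|,n|z|)/40$. On the quarter of the interval next to that endpoint, $|x+sz|$ is at least half of its maximum. We take the indices in this quarter. $\square$

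*Proof of Theorem 2.* Fourier inversion gives
$$\mathbb P_n(Y=\mathbf k,\ w<K,\ m=tr)=\frac1{(2\pi)^3n^{5/2}}\int e^{-i\zeta\cdot\bar{\mathbf k}}\Phi(\zeta)\,d\zeta,$$
where the domain corresponds to $(x,y,z)\in[-\pi,\pi]^3$. By Lemma 4.4, we may restrict it to the cube $|\zeta|\le\log n$. In the region of Lemma 4.3, the entire function $\Phi(\zeta)-p_re^{-\zeta^T\Sigma\zeta/2-n\lambda}$ is
$$O\Bigl(\frac{\omega_r}{\sqrt n}\bigl(1+n\lambda e^{-n\lambda}\log n\bigr)e^{-c|\operatorname{Re}\zeta|^2}\Bigr).$$
To integrate this difference, choose $j$ with $|\bar k_j|=|\bar{\mathbf k}|$ and move the path of $\zeta_j$ to $\operatorname{Im}\zeta_j=-\operatorname{sgn}\bar k_j$. This gains a factor $e^{-|\bar{\mathbf k}|}$, and the two connecting segments contribute $O(e^{-c\log^2n})$. Consequently,
$$\begin{aligned}\mathbb P_n(Y=\mathbf k,\ w<K,\ m=tr)={}&n^{-5/2}\varphi(\bar{\mathbf k})e^{-n\lambda}p_r\\&+O\bigl(n^{-3}\omega_re^{-|\bar{\mathbf k}|}(1+n\lambda e^{-n\lambda}\log n)+e^{-c\log^2n}\bigr).\end{aligned} \tag{4.7}$$

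Outside the range $K_-\le K<K_+$, $|\mathbf k|\le n^2$, $r\le n$, both the true probabilities and the main terms of the theorem have total mass $O(n^{-4})$. This follows from Lemma 4.2, (4.2), the Gaussian tails and $p_r\le q^r$. Inside this range, we take differences of (4.7) in $K$, which gives the pointwise bound.

For the sum, note that the range has polynomially many points, that $\sum_{\mathbf k}e^{-|\bar{\mathbf k}|}=O(n^{5/2})$ and that $K_+=O(\log n)$. Together with (4.3), this gives $\sum|R_n|=O(\log n/\sqrt n)$. The statement on $(Y,m)$ follows in the same way from (4.7) with $K=K_+$.

It remains to prove optimality. Let $K\to\infty$ and $n=\lfloor1/\lambda_K\rfloor$, so that $K\sim\mu_w\log n$. Take $\zeta=(1,0,0)$, that is, $x=n^{-1/2}$, and put
$$\Delta=\mathbb E(\tilde H;W\ge K)/\mathbb EN.$$
Since $W\ge K$ implies $N\ge K/(t-1)$, Lemma 3.6 gives $-\Delta=\Theta(K\lambda)$.

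We repeat the proof of Lemma 4.3 with $\lambda'=\lambda+ix\Delta=O(\lambda)$ in place of $\lambda$ in the definition of $\psi$. The right side of (4.5) becomes $1+\lambda'\mathbb EN+O(n^{-3/2})$. In (4.6), we keep one more term:
$$e^{\Xi_j}=1+ix\tilde H+O(n^{-1}N^2e^{CxN}).$$
By (3.5) and (3.7), the right side of (4.6) becomes $\lambda'\mathbb EN+O(K^2/n^2)$. So Lemma 2.2 applies with $\eta=O(n^{-1/2})$. Summing over $r$, we find
$$\mathbb E_n(e^{i\bar Y_1};w<K)=e^{-\sigma_h^2/2-n\lambda-i\sqrt n\Delta}+O(n^{-1/2}).$$
If the same function is summed against the main terms of the theorem, the result is a Riemann sum equal to $e^{-\sigma_h^2/2-n\lambda}+O(n^{-1/2})$. The two values differ by $\Theta(\sqrt n|\Delta|)=\Theta(\log n/\sqrt n)$, and their difference is a lower bound for $\sum|R_n|$. $\square$

## 5. The Width

We now describe the width in more detail. Let $\kappa_n$ be the least $K$ with $n\lambda_K\le1$.

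**Theorem 3.** *We have*
$$\sum_{K\ge1}\bigl|\mathbb P_n(w<K)-e^{-n\lambda_K}\bigr|=O\Bigl(\frac{\log n}n\Bigr)$$
*and*
$$\mathbb E_n(w)=\sum_{K\ge1}\bigl(1-e^{-n\lambda_K}\bigr)+O\Bigl(\frac{\log n}n\Bigr).$$
*Furthermore, $\mathbb P_n(|w-\kappa_n|\ge j)=O(q^{j/t})$ uniformly in $n$ and $j\ge0$. In particular, $\mathbb E_n(w)=\kappa_n+O(1)$, and the variance of $w$ is bounded.*

**Theorem 4.** *The difference $\mathbb E_n(w)-\mu_w\log n$ is bounded below, and it is bounded along an infinite sequence of $n$. With $0<\beta<\alpha$ as in Theorem 1, the set of limit points of*
$$\frac{\mathbb E_n(w)-\mu_w\log n}{\mu_w\log\log n} \tag{5.1}$$
*is $[0,\alpha]$, and (5.1) tends to $\beta$ along a set of logarithmic density one.*

We do not have closed forms for $\alpha$ and $\beta$.

For $\xi\in\mathbb Z_t$, $\tau>0$ and $j\in\mathbb Z$, put
$$F_{\xi,\tau}(j)=\begin{cases}\exp\bigl(-\tau\prod_{i=1}^j\varrho(\xi+i)\bigr)&\text{if }j\ge0,\\[2pt] \exp\bigl(-\tau\big/\prod_{i=j+1}^0\varrho(\xi+i)\bigr)&\text{if }j<0,\end{cases}$$
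with $\exp(-\tau/0)=0$. A product of $t$ consecutive values of $\varrho$ is at most $q$. So there is a probability law on $\mathbb Z$ giving mass $F_{\xi,\tau}(j)$ to $(-\infty,j)$ for every $j$.

**Theorem 5.** *Consider the limits in distribution of $w-k_n$ along subsequences $n\to\infty$, for arbitrary integers $k_n$. Up to integer shifts, these are precisely the laws $F_{\xi,\tau}$ and the point mass at $0$. None of them has a distribution function of the form $\exp(-\tau\rho^j)$ with $\tau>0$ and $0<\rho<1$.*

The first of these theorems comes from Lemma 4.3 at $\zeta=0$. The other two then follow from the properties of $\lambda_K$ in Theorem 1.

*Proof of Theorem 3.* For $K_-\le K\le K_+$, we put $\zeta=0$ in Lemma 4.3 and sum over $r$. This gives
$$\mathbb P_n(w<K)-e^{-n\lambda_K}=O\Bigl(\frac Kn\bigl(n\lambda_K+(n\lambda_K)^2\bigr)e^{-n\lambda_K}\Bigr).$$
By (4.3), these errors sum to $O(\log n/n)$. The other $K$ contribute $O(n^{-4})$ by Lemma 4.2, (4.2) and $\lambda_{K+t}\le q\lambda_K$. The formula for the mean follows from $\mathbb E_n(w)=\sum_{K\ge1}\mathbb P_n(w\ge K)$.

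Finally, $n\lambda_{\kappa_n+j}\le q^{\lfloor j/t\rfloor}$ for $j\ge0$, and $n\lambda_{\kappa_n-1-j}\ge q^{-\lfloor j/t\rfloor}$ for $0\le j<\kappa_n$. Lemma 4.2 now yields the tail bound. $\square$

*Proof of Theorem 4.* Taking logarithms in $\lambda_K=\mu_h\theta^KG(K)$ gives
$$K=\mu_w\bigl(\log n+\log G(K)-\log(n\lambda_K)\bigr)+O(1). \tag{5.2}$$
By Theorem 1, $\kappa_n\sim\mu_w\log n$. Since $\varrho(\kappa_n)<n\lambda_{\kappa_n}\le1$, we also have
$$0\le-\log(n\lambda_{\kappa_n})\le\log(1+v(\kappa_n))+O(1)=O(\log\log\log n).$$
Now use (5.2) with $K=\kappa_n$, together with $\mathbb E_n(w)=\kappa_n+O(1)$. As $G\ge1$, the difference $\mathbb E_n(w)-\mu_w\log n$ is bounded below. Moreover, (5.1) equals
$$\frac{\log G(\kappa_n)}{\log\kappa_n}+o(1), \tag{5.3}$$
so its limit points lie in $[0,\alpha]$.

For large $K$ and $n=\lfloor1/\lambda_K\rfloor$, we have $K-t<\kappa_n\le K$. Hence (5.2) gives
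$$\mathbb E_n(w)=\mu_w\log n+\mu_w\log G(K)+O(1).$$
For $K=t^j$, we have $G(K)=G(1)$, so the difference is bounded along these $n$, and $0$ is a limit point. Choosing $K$ with $\log G(K)/\log K\to\alpha$ gives the limit point $\alpha$. Since $\kappa_{n+1}-\kappa_n=O(1)$, consecutive values of (5.1) differ by $o(1)$. Thus every point of $[0,\alpha]$ is a limit point.

Let $\mathcal B$ be the exceptional set of density zero in Theorem 1(3). The $n$ with $\kappa_n=K\ge1$ lie in $(1/\lambda_{K-1},1/\lambda_K]$, so the sum of their reciprocals is at most $1-\log\varrho(K)=O(1+v(K))$. We have $\sum_{1\le K\le X}(1+v(K))^2=O(X)$, and the Cauchy–Schwarz inequality yields
$$\sum_{n\le x,\ \kappa_n\in\mathcal B}\frac1n=o(\log x).$$
Together with (5.3), this proves the last assertion. $\square$

*Proof of Theorem 5.* Suppose that, along a subsequence, $k_n\to\infty$, $k_n\to\xi$ in $\mathbb Z_t$ and $n\lambda_{k_n}\to\tau\in(0,\infty)$. By Theorem 3 and the continuity of $\varrho$,
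$$\mathbb P_n(w<k_n+j)=\exp(-n\lambda_{k_n+j})+o(1)\longrightarrow F_{\xi,\tau}(j).$$
Every pair $(\xi,\tau)$ occurs in this way: choose integers $k\to\infty$ converging to $\xi$ in $\mathbb Z_t$, and put $n=\lfloor\tau/\lambda_k\rfloor$.

For the point mass, take $k=t^j$ and $n=\lfloor(\lambda_{k-1}\lambda_k)^{-1/2}\rfloor$. Since $\varrho(t^j)\to0$, we have $n\lambda_{k-1}\to\infty$ and $n\lambda_k\to0$. Hence
$$\mathbb P_n(w=t^j-1)\to1.$$

Conversely, suppose that $w-k_n$ has a limit that is not a point mass. After a shift, $\mathbb P_n(w<k_n)$ tends to a number in $(0,1)$. By Theorem 3, $n\lambda_{k_n}\to\tau\in(0,\infty)$, and so $k_n\to\infty$. As $\mathbb Z_t$ is compact, $k_n$ converges in $\mathbb Z_t$ along a further subsequence. The limit law is therefore some $F_{\xi,\tau}$.

If $F_{\xi,\tau}$ were a discretised Gumbel law, then $\varrho$ would equal a positive constant on the dense set $\{\xi+1,\xi+2,\dots\}$. This is impossible, because $\varrho$ is continuous and $\varrho(0)=0$. $\square$

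**Remark 5.1.** The constant printed in [8, Theorem 5] is $1/((t-1)\log(1/q))$, which agrees with $\mu_w$ only for $t=2$. The discrepancy arises in the last step of the proof there, where the base $S$ is set to $q^{-(t-1)}$. The bounds in [8, Lemma 5.8] call for $S=q^{-1/(t-1)}$, which leads to (1.1) with our value of $\mu_w$.
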